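\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\pdfoutput=1
\hideLIPIcs
\nolinenumbers

\title{Folded B-Trees: Uniquely Represented Block Search Trees with Optimal Writes at Every Load}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Uniquely Represented Block Search Trees with Optimal Writes}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Data structures design and analysis}
\keywords{Unique representation, history independence, external memory, lower bounds}

\usepackage{amsmath}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ceil}[1]{{\lceil #1 \rceil}}
\newcommand{\floor}[1]{{\lfloor #1 \rfloor}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ins}{\texttt{insert}}
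\newcommand{\Del}{\texttt{delete}}
\newcommand{\Rep}{\texttt{replace}}

\begin{document}

\maketitle

\begin{abstract}
A data structure is uniquely represented if its storage state is determined by its current content and by random bits that are fixed in advance.
We determine how many block-writes such a structure needs to keep $n$ ordered keys in nearly full blocks of capacity $\alpha$.

For every $\alpha\geq 2$ and $\varepsilon\in[0,1]$, we construct a uniquely represented search tree, the $(\alpha,\varepsilon)$-Folded Block Search Tree (FBST).
For every outcome of the random bits, it has at most $\lceil n/\alpha\rceil+\varepsilon n/\alpha$ blocks and depth $O(\log_\alpha n)$.
An update takes expected $O(\log_\alpha n)$ block-reads and $O(1+\log_\alpha\min\{1/\varepsilon,n\})$ block-writes.
We prove that this number of writes is optimal for all $\alpha$ and $\varepsilon$, among all uniquely represented structures of this size that store keys in blocks, even those that do not support searching.
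The best previous structure of load $1-\varepsilon$ [Safavi and Seybold; WADS'25] takes expected $O(\varepsilon^{-1}+\log_\alpha n)$ reads per search and $O(\varepsilon^{-1}+\log_\alpha(n)/\alpha)$ writes per update.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A search structure for a dynamic set of keys is judged by the space it occupies, by the data that a search reads, and by the data that an update rewrites.
These goals compete, because tightly packed keys leave little room to absorb a change locally.

We study this conflict for Block Search Trees, whose nodes hold up to $\alpha$ sorted keys that separate up to $\alpha+1$ possibly empty subtrees.
The \emph{load-factor} of such a tree is the fraction of key slots that are in use.

\subparagraph{External Memory and B-Trees with high load}
In the External Memory (EM) model, data moves in blocks between a large external memory and a small Main Memory (MM), and we count block-reads and block-writes.
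B-Trees~\cite{BayerM72} answer searches with $\O(\log_\alpha n)$ reads, which is optimal for comparison based searching, but they may leave half of their slots empty.
Higher loads are obtained by sharing keys among siblings.
For example, Brown's B-slack trees~\cite{Brown14} leave less than one block of unused space among the children of each node.
The shape of these trees depends on the order of past updates.

\subparagraph{Uniquely Represented Search Trees}
A \emph{uniquely represented} (UR), or strongly history independent, data structure has exactly one storage state per key set once its random bits are fixed~\cite{NaorT01,BlellochG07}.
Its state thus reveals nothing about earlier operations.
The Treap~\cite{SeidelA96} is the standard binary example.
Golovin gave the first UR structures for EM, the B-Treap~\cite{Golovin09} and the B-Skip-List~\cite{Golovin10}.
Bender, Farach-Colton, Goodrich, and Koml\'os~\cite{BenderFGK24} showed how to maintain a history independent partition of an ordered set into groups of size $\Theta(\alpha)$, and derived a history independent B-Tree from it.
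These results concern linear space, that is, some constant load-factor.

The work closest to ours is the $(\alpha,\eps)$-Randomized Block Search Tree (RBST) of Safavi and Seybold~\cite{SafaviS25}, which reaches an expected asymptotic load-factor of $1-\eps$.
Its searches take expected $\O(\eps^{-1}+\log_\alpha n)$ reads and its updates take expected $\O(\eps^{-1}+\log_\alpha(n)/\alpha)$ writes.
The conference version also bounds the expected reads of an update by $\O(\eps^{-2}+(1+\frac{\eps^{-1}+\log n}{\alpha})\log_\alpha n)$.

\subparagraph{Lower Bounds for Unique Representation}
A related problem is stateless allocation, where keys are assigned in a UR way to the slots of a fixed array of load $1-\eps$.
There, $\O(\log \eps^{-1})$ expected key moves per update suffice~\cite{BergerKPTW22,Kuszmaul23}.
Kuszmaul~\cite{Kuszmaul23} proved a nearly matching lower bound, and Li, Liang, Yu, and Zhou~\cite{LiLYZ23} proved the tight bound $\Omega(\log\eps^{-1})$.
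This does not settle the question for blocks.
Blocks can be created and discarded freely, and a single write can move $\alpha$ keys.

\begin{table}
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|lll}
UR structure & Blocks stored & Search reads & Update writes\\ \hline
B-Treap~\cite{Golovin09} & $\O(n/\alpha)$ & $\O(\log_\alpha n)$ & $\O(\log_\alpha n)$\\
RBST~\cite{SafaviS25} & $(1+\eps)n/\alpha$ & $\O(\frac1\eps+\log_\alpha n)$ & $\O(\frac1\eps+\frac{\log_\alpha n}{\alpha})$\\ \hline
FBST & $\ceil{n/\alpha}+\eps n/\alpha$ & $\O(\log_\alpha n)$ & $\O(1+\log_\alpha\min\{\frac1\eps,n\})$\\
Lower bound & $(1+\eps)n/\alpha+\O(1)$ & unrestricted & $\Omega(1+\log_\alpha\min\{\frac1\eps,n\})$
\end{tabular}
\caption{FBSTs and their predecessors. The size and search bounds of FBSTs are worst-case, and the other bounds are expected. The B-Treap bounds need conditions on $\alpha$, and the RBST size bound is for sufficiently large $n$.}
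\label{tab:overview}
\end{table}

\subsection{Contribution and Paper Outline}

We determine the trade-off between load and writes up to constant factors.
For $n\geq1$, $\alpha\geq2$, and $\eps\in[0,1]$, with $1/0=\infty$, let
\[
 L=1+\log_\alpha n
 \qquad\text{and}\qquad
 K=1+\log_\alpha\min\{1/\eps,\,n\}.
\]
In the abstract and in Table~\ref{tab:overview}, $\O(\log_\alpha n)$ means $\O(L)$.
All hidden constants in our bounds are absolute.

Section~\ref{sec:fbst} defines $(\alpha,\eps)$-Folded Block Search Trees (FBSTs) and their update algorithm, which needs $\O(1)$ blocks of MM.
Section~\ref{sec:search} shows that their depth is always $\O(L)$.
Section~\ref{sec:size} shows that they always have at most $\ceil{n/\alpha}+\eps n/\alpha$ blocks, and that they report a range of $k$ keys with $\O(L+k/\alpha)$ reads.
Section~\ref{sec:updates} shows that an update takes expected $\O(L)$ reads and $\O(K)$ writes.
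Section~\ref{sec:lower} shows that every UR structure of this size needs $\Omega(K)$ writes.

Compared to RBSTs, the reads no longer depend on $\eps$.
The writes depend logarithmically rather than linearly on $1/\eps$, and for $\eps>0$ they are bounded independently of $n$.
For example, expected $\O(1)$ writes suffice for $\eps=\alpha^{-100}$ at every block size.
For $\eps=0$, the tree has exactly $\ceil{n/\alpha}$ blocks and an update still takes only $\O(L)$ expected I/Os.
There is no trade-off for $\alpha=1$, where the Treap has full nodes and expected $\O(1)$ writes.

Several ingredients come from earlier work.
Stacking history independent partitions level by level follows~\cite{BenderFGK24}.
Our partition rule starts from local minima, as in content-dependent chunking~\cite{BjornerBG10}.
Keeping a boundary stable by drawing it from a window of ranks goes back to the history independent packed-memory array~\cite{BenderBJ16}.
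The lower bound charges writes to time scales as in~\cite{PatrascuD06,LiLYZ23}, and like~\cite{LiLYZ23} it traces keys between the layouts at the two ends of a time interval.
The new parts are the folding construction, which passes the keys that do not fill a block upwards at expected $\O(1)$ writes per level, and a path argument that forces $\Omega(1)$ \emph{block}-writes per update for each factor $\alpha$ in the time scale.

\subparagraph{Model}
We use the cost model of~\cite{SafaviS25}.
A block holds up to $\alpha$ keys, $\alpha+1$ pointers, and one integer per key.
A pointer is null or the label of a block, and a label has $\O(1)$ words.
Blocks are accessed by label at unit cost, and space is the number of blocks.
The separate task of mapping labels to physical addresses (see~\cite{BlellochG07}) is not part of these bounds.
A header of $\O(1)$ words holds the root pointer.
Updates may use auxiliary EM, whose I/Os we count and which is erased afterwards, and MM is empty between operations.
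Random permutations of the finite key universe are drawn once and can be evaluated for free.
The operations do not depend on them.

\section{Folded Block Search Trees}
\label{sec:fbst}

An FBST on a key set $X$ is defined bottom-up, in \emph{levels} $h=0,1,\ldots$.
Each level moves runs of $\alpha$ consecutive keys into blocks and hands the remaining keys to the next level, so these blocks are full by construction.
Only from some level $H$ on do we accept a few non-full blocks, which stops most updates from travelling further up.

Let $c\geq4$ be an integer constant that we fix in Section~\ref{sec:updates}, and set
\[
 g=\ceil{\sqrt\alpha},\qquad
 s_0=c\alpha,\qquad
 s_h=cg\ \text{ for }h\geq1,\qquad
 H=\ceil{\log_g(1/\eps)},
\]
with $H=\infty$ if $\eps=0$.
The random bits are an offset $r\in\{1,\ldots,\alpha\}$ and, for each level $h$, three permutations $\pi_h,\pi'_h,\sigma_h$ that assign priorities to the universe and to a sentinel key $-\infty$.
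All of these are uniform and independent.

\subparagraph*{Rows, folds, and levels}
An \emph{entry} consists of a key, a pointer, and an integer \emph{tag}.
A \emph{row} is a sequence of entries, and its \emph{length} is their number.
The \emph{content} of a row lists, for each entry in turn, its key followed by the keys of the subtree beneath its pointer, in in-order.

To \emph{fold $j\leq\alpha$ entries into an entry $e$}, we move the $j$ entries that follow $e$ from the row to a new block.
The old pointer of $e$ becomes the leftmost child pointer of this block, the moved entries supply the other $j$ child pointers, and $e$ now points to the block.
A fold preserves the content of the row, and one read undoes it.
For example, writing blocks in brackets, two folds with $j=2$ give
\[
 -\infty,1,2,3,4
 \quad\longrightarrow\quad -\infty,\,1\,[2,3],\,4
 \quad\longrightarrow\quad -\infty\,\big[\,1\,[2,3],\,4\,\big].
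\]

The input of level $h$ is a sorted list of short rows, called \emph{items}.
The first key of an item is its \emph{head}.
The first entry of a level-$h$ item has tag $h$ and its other entries have smaller tags, so a concatenation of items can be split again.
Level $0$ has one item for each key in $X\cup\{-\infty\}$, namely a single entry with a null pointer.
Level $h$ partitions its list into \emph{groups} of consecutive items and compresses each group to one item of level $h+1$.
The first level that has only one group is the \emph{last} level.

\subparagraph*{Forming groups}
Let $Q\ni-\infty$ be the set of heads on level $h$, and let $s=s_h$.
A key of $Q$ is a \emph{primary leader} if it is $-\infty$, or if it has at least $s$ predecessors and $s$ successors in $Q$ and its $\pi_h$-value is smaller than those of the $s$ nearest keys on each side.
Cutting $Q$ in front of each primary leader gives the \emph{segments}.

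Number the keys of a segment from $0$.
For $j\geq1$, its $j$-th \emph{window} consists of the positions $(2j-1)s,\ldots,2js-1$, provided that they all exist.
The key of smallest $\pi'_h$-value in a window is a \emph{secondary leader} if at least $2s$ keys of the segment are greater than or equal to it.
Cutting in front of all leaders gives the groups.

To compare $Q$ with $Q'=Q\cup\{x\}$, where $x\notin Q$, let $a$ be the last key before $x$ and $b$ the first key after $x$ that is a primary leader of both sets.
Put $b=+\infty$ if there is none.
We call $[a,b)$ the \emph{stretch} of $x$.
The following lemma is proved in Appendix~\ref{sec:groups}.

\begin{lemma}[Groups]\label{lem:groups}
Every group has fewer than $5s$ items.
If there are at least two groups, then each has at least $s$ items.
The groups of $Q$ and $Q'$ coincide outside the stretch.

Let $G$ be the total number of groups of $Q$ and of $Q'$ inside the stretch, and let $\cE$ be the event that the two sets of leaders differ.
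There is an absolute constant $c_0$ such that, over the choice of $\pi_h$ and $\pi'_h$,
\[
 \E[G]\leq c_0
 \qquad\text{and}\qquad
 \E[G\cdot\ind_{\cE}]\leq c_0/\sqrt s .
\]
\end{lemma}

\subparagraph*{Compressing a group}
A level and its groups are \emph{closed} if $h\geq H$ or the level is last, and \emph{open} otherwise.
Consider a group of level $h$ with leader $y$.
Let $S$ be the concatenation of its items and $m$ the length of $S$.
We compress $S$ in two phases.

In \emph{Phase~1}, let $p=\alpha+2g+2$ and $d=\max\{0,\floor{(m-\alpha)/p}\}$.
Cut the first $dp$ entries of $S$ into $d$ \emph{frames}, each with positions $0,\ldots,p-1$.
The \emph{anchor} of a frame is the key of smallest $\sigma_h$-value in its positions $1,\ldots,g$.
In each frame, fold $\alpha$ entries into the entry that is $g$ positions after the anchor.
The block of the $j$-th frame gets the label $(h,y,j)$.
Note that positions $0,\ldots,g+1$ and $p-1$ of each frame stay in the row.
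We call the result the \emph{middle row} $M$.

In \emph{Phase~2}, we repeatedly fold into the first entry of the row.
An open group folds $\alpha$ entries as long as the length is at least $r+\alpha$.
A closed group folds $\alpha$ entries, or all entries after the first if there are fewer, until the length is $1$.
These blocks get the labels $(h,y,0),(h,y,-1),\ldots$ in reverse order of their creation.
Finally, the tag of the first entry is set to $h+1$.
The resulting row is the \emph{output} of the group, and its head is $y$.

The output of the last level is one entry with key $-\infty$, which we store as the header.
Since folds preserve content, it points to a block search tree that contains each key of $X$ exactly once.
This tree is the $(\alpha,\eps)$-FBST.
It is UR because it is determined, including all labels and tags, by $X$ and the random bits.

\begin{observation}\label{obs:invariants}
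Let $\gamma_0=1$ and $\gamma_h=g$ for $h\geq1$.
\begin{enumerate}
\item An open group creates only full blocks, and its output has a length in $[r,r+\alpha)$.
\item A closed group creates at most one non-full block. Unless its level is last, its output depends only on $h$ and $y$.
\item Every group has $m=\O(\gamma_h\alpha)$ and $d=\O(\gamma_h)$. Its middle row has length $\O(\alpha)$, so Phase~2 creates $\O(1)$ blocks.
\end{enumerate}
\end{observation}

\begin{proof}
The middle row has length at least $\min\{m,\alpha\}$.
An open group has $m\geq r$, because it has at least $s_0\geq\alpha$ items if $h=0$, and consists of outputs of open groups otherwise.
This gives the first claim by induction on $h$.
A closed group that is not on the last level has $m\geq2$, so its output is the single entry with key $y$, pointer $(h,y,0)$, and tag $h+1$.
For the third claim, items have length $1$ on level $0$ and less than $2\alpha$ on all levels, so Lemma~\ref{lem:groups} bounds $m$ and $d$.
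The middle row has length at most $d(2g+2)+p+\alpha=\O(g^2+\alpha)=\O(\alpha)$.
\end{proof}

\paragraph*{Successor and Range Search in $(\alpha,\eps)$-FBSTs}
Every key in an FBST block is a separator, so queries can ignore levels, tags, and priorities.
A successor search follows one path from the root.
A range search is a depth-first traversal of the subtrees whose key interval meets the range.
It keeps a stack with $\O(1)$ words for each block on the current path.
If $\alpha$ is so small that this stack does not fit in MM, we page it to auxiliary EM, which changes the total number of I/Os by at most a constant factor.

\subsection{Insertion and Deletion via Local Refolding}
\label{sec:algo}

The levels $h,h+1,\ldots$ depend only on the list of level $h$, and they copy pointers to blocks of lower levels without following them.
We therefore regard them as a data structure for this list, with three operations.
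The operations \Ins{} and \Del{} add and remove an item whose head is not $-\infty$.
The operation \Rep{} substitutes an item by another item with the same head.
Each operation produces exactly the blocks that our definition prescribes for the new list.
An update of $X$ is one \Ins{} or \Del{} on level $0$.

\subparagraph*{Fetching items and groups}
Given the output of a level-$h$ group, we recover its middle row $M$ with $\O(1)$ reads.
To do so, we reset the first tag to $h$ and unfold the first entry as long as it points to a block of level $h$.
The level-$h$ pointers in $M$ mark the places where exactly $\alpha$ entries of $S$ are missing, so we know the position in $S$ of each entry of $M$.
Hence, \emph{given $M$, any $\O(\alpha)$ consecutive entries of $S$ can be obtained with $\O(1)$ reads.}

In particular, for a key $q$, we get with $\O(1)$ reads the item of the group that has the last head $\leq q$ (or $<q$), and also the next head in the group if there is one.
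Descending from the header, we thus find this item and the next head on every level, at $\O(1)$ reads per level.
One such descent and $\O(\gamma_h)$ further reads fetch a whole group of level $h$.
Its leader and the next leader allow us to fetch its neighbors in the same way.

\subparagraph*{Exchanging an item inside a group}
Suppose that the row of a group changes from $S=A\,I\,B$ to $S'=A\,I'\,B$, where the items $I$ and $I'$ have the same head.
We call the $j$-th frame \emph{reusable} if it exists in both rows and
\begin{itemize}
\item it lies within $A$, or
\item the lengths of $I$ and $I'$ differ by at most one, the frame lies within $B$ in both rows, and it has the same anchor in both rows.
\end{itemize}
A reusable frame folds the same entries into the same entry under the same label.
Its block therefore does not change.

Given $M$, such frames can be recognized and processed without I/O.
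This is clear in the first case.
In the second case, the new frame is the old frame shifted by at most one position within $B$.
The candidates for its anchor are among the old positions $0,\ldots,g+1$, which are in $M$.
The one entry that the frame may gain is the first or last entry of a neighboring frame, or it lies behind all frames.
So it appears unchanged in $M$.

An \emph{exchange} builds the new middle row in MM from left to right.
For each reusable frame, it copies the remaining entries from $M$.
For each other frame of $S'$, it obtains the entries with $\O(1)$ reads and writes the new block to auxiliary EM.
It obtains the entries behind the last frame in the same way, and runs Phase~2.
Finally, it deletes the obsolete blocks and installs the new ones.
The numbers of frames in $S$ and $S'$ differ by $\O(1)$.
So an exchange takes $\O(1+u)$ I/Os, where $u$ is the number of frames of $S'$ that are not reusable.

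\subparagraph*{Replacing an item}
This operation is only called on levels $1\leq h\leq H$.
It changes no head, and hence no partition into groups.
Let $h^*\geq h$ be the lowest closed level.
We descend once towards the head of the item, and save the items that we meet on levels $h^*+1,\ldots,h+1$ in auxiliary EM.
Here the header counts as the item above the last level.
Then we perform one exchange on each of the levels $h,\ldots,h^*$, where the new output of one level is the new item of the next.
By Observation~\ref{obs:invariants}, the output on level $h^*$ is either unchanged or the new header.

\subparagraph*{Inserting or deleting an item}
Let $x$ be the head of the item and $h$ its level.
\begin{enumerate}
\item Fetch groups on both sides of $x$, copying them to auxiliary EM, until the stretch of $x$ is known.
Compute the new groups of the stretch in a scan.
Each decision depends on a position counter and $\O(s_h)=\O(\alpha)$ consecutive heads.
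So $\O(1)$ blocks of MM suffice, and $\O(G)$ groups are fetched.

\item Suppose that level $h$ is last before or after the operation.
Step~1 detects this, since the stretch then covers the whole list.
In both states, the list has at most $5s_h$ items and at most five groups.
So level $h+1$ is last whenever it exists.
Rebuild these two levels and the header from scratch, and stop.

\item Otherwise, delete the blocks of the old groups in the stretch and compress the new groups.
Then update level $h+1$.
First call \Del{} for each lost leader, then \Rep{} for each surviving leader whose output has changed, and then \Ins{} for each new leader.
Pending calls wait in auxiliary EM.
\end{enumerate}

The order of the calls keeps the list of level $h+1$ sorted, since both the old and the new output of a surviving leader end before the next surviving leader.
Each intermediate list consists of old and new outputs, so Observation~\ref{obs:invariants} applies to it.
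It is also no longer than the longer of the old and the new list.
If $h\geq H$, no surviving leader changes its output, so there is no call to \Rep{} above level $H$.
By Lemma~\ref{lem:groups}, level $h$ does not change outside the stretch.
Correctness follows by downward induction on the level.

\section{Bounds for Searching}
\label{sec:search}

The group sizes in Lemma~\ref{lem:groups} hold for all priorities.
For this reason, the bounds in this section and the next are worst-case bounds.
During an update, $n$ denotes the size of the larger of the two key sets.

\begin{lemma}[Depth]\label{lem:depth}
An $(\alpha,\eps)$-FBST on $n$ keys has $\O(L)$ levels, also in every intermediate state of an update.
Its depth is $\O(L)$, and so a successor search reads $\O(L)$ blocks.
\end{lemma}

\begin{proof}
If level $h$ is not last, each of its groups has at least $s_h$ items.
By induction, level $h$ thus has at most $(n+1)/(s_0\cdots s_{h-1})\leq(n+1)/g^h$ items.
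The induction includes intermediate lists, by the remark on their length in Section~\ref{sec:algo}.
Hence every level satisfies $h\leq\log_g(n+1)=\O(L)$.

A block from Phase~1 points only to blocks of lower levels.
A block from Phase~2 points only to blocks of lower levels or of its own group.
A path from the root therefore visits the levels in descending order.
On each level it meets $\O(1)$ blocks from Phase~2 and at most one block from Phase~1.
\end{proof}

\section{Bounds on Size by Counting Closed Groups}
\label{sec:size}

Only closed groups waste space, and their number decreases geometrically with the level.

\begin{theorem}[Size]\label{thm:size}
An $(\alpha,\eps)$-FBST on $n\geq1$ keys has at most $\ceil{n/\alpha}+\eps n/\alpha$ blocks.
\end{theorem}

\begin{proof}
The number of closed groups below the last level is at most
\[
 \sum_{h\geq H}\frac{n+1}{s_0\cdots s_h}
 \leq \frac{n+1}{c\alpha}\sum_{h\geq H}g^{-h}
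 \leq \frac{2\eps(n+1)}{c\alpha}
 \leq \frac{\eps n}{\alpha},
\]
since $g\geq2$, $g^{-H}\leq\eps$, and $c\geq4$.
By Observation~\ref{obs:invariants}, at most $1+\eps n/\alpha$ blocks are non-full.
If all blocks are full, there are exactly $n/\alpha$ of them.
Otherwise, as no block is empty, at most $\ceil{n/\alpha}-1$ blocks are full.
\end{proof}

The tree thus has at most $(1+\eps)n+\alpha$ key slots, which gives the following.

\begin{corollary}[Load-Factor]
The load-factor of an $(\alpha,\eps)$-FBST is at least $1-\eps-\alpha/n$.
An $(\alpha,0)$-FBST has exactly $\ceil{n/\alpha}$ blocks.
\end{corollary}

The same count can be restricted to a range of keys.

\begin{corollary}[Range-Search]
A range search with $k$ result keys reads $\O(L+k/\alpha)$ blocks.
\end{corollary}

\begin{proof}
The traversal performs $\O(1)$ reads per visited block.
Apart from $\O(L)$ blocks on the two boundary paths, the visited blocks contain only result keys.
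At most $k/\alpha$ of them are full.
The non-full ones belong to distinct groups whose content meets the range.
The contents of the groups on level $h$ are disjoint runs of consecutive keys.
Unless the level is last, each has at least $s_0\cdots s_h\geq2^h\alpha$ keys.
So at most $2+k/(2^h\alpha)$ groups of level $h$ meet the range, and summing over the $\O(L)$ levels gives the bound.
\end{proof}

\section{Bounds for Dynamic Updates based on Stable Anchors}
\label{sec:updates}

A typical update changes no leader, and it changes the length of one item per level by one.
This shifts up to $\Theta(g)$ frames of a group.
The anchors ensure that nearly all of these frames keep their blocks.

\begin{lemma}[Exchange]\label{lem:exchange}
An exchange on level $h$ takes $\O(g)$ I/Os.
For fixed rows $S$ and $S'$ whose lengths differ by at most one, it takes $\O(1)$ I/Os in expectation over $\sigma_h$.
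\end{lemma}

\begin{proof}
There are $\O(g)$ frames, which gives the first bound.
For the second, at most one frame of $S'$ does not exist in $S$.
At most three frames meet the fewer than $2\alpha$ positions that are occupied by $I$ or $I'$.
Every other frame lies within $A$, and is reusable, or lies within $B$ in both rows.
In the latter case, its two sets of $g$ anchor candidates are equal or have $g-1$ keys in common.
The anchors differ only if the minimum of the union is not a common key, which has probability at most $2/(g+1)$.
The expected number of frames that are not reusable is thus at most $4+\O(g)\cdot2/(g+1)=\O(1)$.
\end{proof}

Two kinds of events remain expensive, namely a change of leaders and an item length that wraps around in $[r,r+\alpha)$.
Both are rare enough to pay for the factor $g$.

\begin{theorem}[Updates]\label{thm:updates}
Let $\alpha\geq2$ and $\eps\in[0,1]$.
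Every insertion or deletion in an $(\alpha,\eps)$-FBST takes expected $\O(1+\log_\alpha n)$ block-reads and expected $\O(1+\log_\alpha\min\{1/\eps,n\})$ block-writes.
It uses $\O(1)$ blocks of MM.
\end{theorem}

\begin{proof}
Fix $c\geq\max\{4,4c_0^2\}$.
We have $H\leq1+2\log_\alpha(1/\eps)$, and there are $\O(L)$ levels by Lemma~\ref{lem:depth}.
So the lowest closed level is $h^*=\O(K)$ at all times.
Apart from its exchanges, a call to \Rep{} takes $\O(L)$ reads and $\O(K)$ writes.
Since $K\leq L$, Lemma~\ref{lem:exchange} shows that
\begin{equation}\label{eq:replace}
 \text{every call to \Rep{} takes $\O(gL)$ reads and $\O(gK)$ writes.}
\end{equation}
Apart from the calls that it makes, an \Ins{} or \Del{} on level $h$ takes
\begin{equation}\label{eq:own}
 \O\big(G\cdot(L+\gamma_h)\big)\text{ reads and }\O(G\gamma_h)\text{ writes.}
\end{equation}
It makes at most $G$ calls to \Rep{}, and at most $G\cdot\ind_{\cE}$ calls to \Ins{} and \Del{}.

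\emph{Operations above level $0$.}
Let $N_h$ be the number of calls to \Ins{} and \Del{} on level $h$, so $N_0=1$.
These calls, and the lists to which they are applied, are determined by $r$ and the permutations of the levels below $h$.
Conditioned on those, Lemma~\ref{lem:groups} applies to each call.
Hence $\E[N_{h+1}]\leq\E[N_h]\cdot c_0/\sqrt{s_h}$, and our choice of $c$ gives
\[
 \sum_{h\geq1}\E[N_h]\leq\sum_{h\geq1}\frac{2^{-h}}{\sqrt\alpha}=\frac1{\sqrt\alpha}.
\]
Under the same conditioning, each call has $\E[G]\leq c_0$.
By~\eqref{eq:replace} and~\eqref{eq:own}, it takes expected $\O(gL)$ reads and $\O(gK)$ writes, including the calls to \Rep{} that it makes.
As $g=\O(\sqrt\alpha)$, all these calls together take expected $\O(L)$ reads and $\O(K)$ writes.

\emph{The operation on level $0$.}
By~\eqref{eq:own}, its own work is expected $\O(L)$ reads and $\O(1)$ writes.
It remains to bound its calls to \Rep{}.
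The expected number of such calls made in the event $\cE$ is at most $\E[G\cdot\ind_{\cE}]\leq1/\sqrt\alpha$.
By~\eqref{eq:replace}, they contribute expected $\O(L)$ reads and $\O(K)$ writes.

Now fix all $\pi_h$ and $\pi'_h$ such that $\cE$ does not occur on level $0$.
This fixes the leaders of every level, and they are the same before and after the update.
Only one group of level $0$ changes, so there is at most one call to \Rep{}.
Consider its exchange on level $i$, where $1\leq i\leq h^*$.
The contents of the two exchanged items differ only in the updated key.
Their sizes $w$ and $w+1$ are determined by the leaders, and thus do not depend on $r$.

All levels below $i$ are open, so all blocks beneath the two items are full.
The lengths of the items are therefore the integers in $[r,r+\alpha)$ that are congruent to $w$ and $w+1$ modulo $\alpha$.
They differ by one unless $r\equiv w+1\pmod\alpha$, which has probability $1/\alpha$.
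Once $r$ and $\sigma_0,\ldots,\sigma_{i-1}$ are fixed as well, both rows of the exchange are fixed, while $\sigma_i$ is still uniform.
By Lemma~\ref{lem:exchange}, the exchange takes expected $\O(1+g/\alpha)=\O(1)$ I/Os.
Summing over the $\O(K)$ values of $i$ completes the proof.
\end{proof}

\section{A Matching Lower Bound on Writes}
\label{sec:lower}

The lower bound uses only the distribution of the keys to the blocks.
Fix any set $X$ of $n$ keys and let $\alpha\geq2$.
A \emph{UR block layout} assigns a collection of blocks to each value of the random bits and each $Y\subseteq X$.
Each block holds at most $\alpha$ keys of $Y$, and each key of $Y$ is in at least one block.
Blocks may carry any further information, and they need not form a tree or support searching.

Let $\cB(Y)$ be the family of the key sets of these blocks.
An update from $Y$ to $Y'$ writes at least $|\cB(Y')\setminus\cB(Y)|$ blocks.
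The \emph{waste} of $Y$ is $\omega(Y)=\alpha|\cB(Y)|-|Y|$.
A key is \emph{duplicated in $Y$} if it lies in two members of $\cB(Y)$.
There are at most $\omega(Y)$ such keys.

Without unique representation, two writes per update keep all but one block full, since a hole can be filled from the one non-full block.
With unique representation, the layout after several deletions cannot depend on their order.
We first show that this layout links most deleted keys to another deleted key.
We then show that such a link forces a temporary block between the two deletion times.

For $Z\subseteq A\subseteq X$, define a bipartite multigraph $\Gamma(A,Z)$.
Its left vertices are the members of $\cB(A)$.
Its right vertices are the members of $\cB(Z)$ and the keys of $A\setminus Z$, which we call \emph{terminals}.
Each key $y\in A$ that is duplicated in neither $A$ nor $Z$ is an edge.
Its left end is the member of $\cB(A)$ that contains $y$.
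Its right end is the member of $\cB(Z)$ that contains $y$ if $y\in Z$, and the terminal $y$ otherwise.

\begin{lemma}[Paths]\label{lem:paths}
For all but at most $3(\omega(A)+\omega(Z))$ terminals $x$, we can choose a path $\Pi_x$ from $x$ to another terminal, such that every edge lies on at most two of the paths.
No edge of these paths joins a set in $\cB(A)$ to the same set in $\cB(Z)$.
\end{lemma}

\begin{proof}
Give capacity $\alpha$ to each block vertex and capacity $1$ to each terminal.
No degree exceeds its capacity.
The capacities sum to $|A|+\omega(A)$ on the left and to $|A|+\omega(Z)$ on the right, and there are at least $|A|-\omega(A)-\omega(Z)$ edges.
So at most $3(\omega(A)+\omega(Z))$ vertices have a degree below their capacity.
In a component without such a vertex, counting the edges from both sides shows that the number of terminals is a multiple of $\alpha\geq2$.
Hence at most $3(\omega(A)+\omega(Z))$ terminals are the only terminal of their component.

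In each component with at least two terminals, take a spanning tree and order the terminals cyclically along a depth-first tour.
Let $\Pi_x$ be the tree path from $x$ to the next terminal.
The tour uses each edge twice, so each edge is on at most two paths.
Finally, if a set belongs to both $\cB(A)$ and $\cB(Z)$, every edge at one of its two copies leads to the other copy.
These copies are thus not connected to a terminal.
\end{proof}

We choose the paths by a fixed rule that depends only on $A$, $Z$, and the random bits.
Now delete the keys of $X$ in an order $x_1,\ldots,x_n$.
Let $X_t=X\setminus\{x_1,\ldots,x_t\}$ and $\cB_t=\cB(X_t)$.
For a \emph{scale} $k\geq2$ and a step $t$ with $k\leq t\leq n-k+1$, consider $\Gamma(A,Z)$ for
\[
 A=X_{t-k}\qquad\text{and}\qquad Z=X_{t+k-1}.
\]
At time $\tau\in\{t-1,t\}$, a left vertex is \emph{done} if it is not in $\cB_\tau$, a right block vertex is \emph{done} if it is in $\cB_\tau$, and a terminal is \emph{done} if it is not in $X_\tau$.
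Let $y^+(x)$ be the edge by which $\Pi_x$ enters its first vertex that is not done at time $t$.
Let $y^-(x)$ be the edge by which $\Pi_x$ enters its first vertex that is done at time $t-1$.
Either edge may be undefined.
We call step $t$ \emph{good} if $\Pi_{x_t}$ exists and none of its edges is duplicated in $X_{t-1}$ or $X_t$.

\begin{lemma}[Temporary Block]\label{lem:temporary}
If step $t$ is good, there is a set $b\notin\cB(A)\cup\cB(Z)$ with
\[
 y^+(x_t)\in b\in\cB_t\setminus\cB_{t-1}
 \qquad\text{or}\qquad
 y^-(x_t)\in b\in\cB_{t-1}\setminus\cB_t .
\]
\end{lemma}

\begin{proof}
Let $y$ be an edge of $\Pi_{x_t}$ with left end $u$ and right end $v$, and let $\tau\in\{t-1,t\}$.
We use two facts.
\begin{enumerate}
\item If $v$ is done at time $\tau$, then so is $u$.
Indeed, either $y$ has been deleted, or $v\neq u$ is the only member of $\cB_\tau$ that contains $y$.
\item If $u$ is done at time $\tau$ and $v$ is not, then $y\in X_\tau$, and the member of $\cB_\tau$ that contains $y$ is not in $\cB(A)\cup\cB(Z)$.
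Indeed, it differs from $u$ and $v$, and no other member of these two families contains $y$.
\end{enumerate}
Say that a vertex \emph{flips} if it is done at time $t$ but not at time $t-1$.
The first vertex $x_t$ of the path flips.
The last vertex is another terminal and does not flip.
Let $y$ be the edge by which the path enters its first vertex that does not flip, and let $u$ and $v$ be its left and right end.

Suppose that the path traverses $y$ from $u$ to $v$, so $u$ flips.
By the first fact, $v$ is not done at time $t-1$.
As $v$ does not flip, it is not done at time $t$ either.
All earlier vertices are done at time $t$, so $y=y^+(x_t)$.
The second fact gives a set $b\in\cB_t$ that contains $y$ and is not in $\cB(A)\cup\cB(Z)$.
We have $b\notin\cB_{t-1}$, since $u$ is the only member of $\cB_{t-1}$ that contains $y$.

Suppose instead that the path traverses $y$ from $v$ to $u$, so $v$ flips.
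By the first fact, $u$ is done at time $t$.
As $u$ does not flip, it is also done at time $t-1$.
No earlier vertex is done at time $t-1$, so $y=y^-(x_t)$.
The second fact gives a set $b\in\cB_{t-1}$ that contains $y$ and is not in $\cB(A)\cup\cB(Z)$.
We have $b\notin\cB_t$, since at time $t$ the key $y$ is deleted or lies only in $v$.
\end{proof}

A single short-lived block could serve as $b$ on many scales at once.
The next proof rules this out by using that a UR layout does not reveal which key was deleted last, or which key will be deleted next.

\begin{theorem}[Lower Bound]\label{thm:lower}
Consider a UR block layout with $\E[\omega(Y)]\leq\bar\omega$ for all $Y\subseteq X$, where $\bar\omega\geq1$.
If the $n$ keys of $X$ are deleted in uniformly random order, then the expected total number of block-writes is at least
\[
 \frac{n}{96}\left(\log_\alpha\frac{n}{80\,\bar\omega}-1\right).
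\]
\end{theorem}

\begin{proof}
A \emph{run} is a pair $(b,J)$, where $J$ is a maximal interval of times $\tau$ with $b\in\cB_\tau$, and $0\notin J$.
Its length is $|J|$.
Every run starts with a write, so it suffices to bound the number $W$ of runs from below.

Fix a scale $k$ that is a power of $\alpha$ with $20\bar\omega\leq k\leq n/4$, and let $\ell=k/\alpha$.
Fix a step $t$ with $k\leq t\leq n-k+1$.
We use three conditionings, each of which includes the random bits of the layout.
\begin{description}
\item[(C0)] Given $A$ and $Z$, the key $x_t$ is uniform among the $2k-1$ terminals.
\item[(C1)] Given $A$ and $X_t,X_{t+1},\ldots,X_n$, it is uniform among the $k$ keys of $A\setminus X_t$.
\item[(C2)] Given $X_0,\ldots,X_{t-1}$ and $Z$, it is uniform among the $k$ keys of $X_{t-1}\setminus Z$.
\end{description}
Each of them fixes the graph and its paths.
Moreover, (C1) fixes the function $y^+$ and (C2) fixes the function $y^-$.

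\emph{Step $t$ is good with probability at least $1/2$.}
The order is independent of the random bits, so $\E[\omega(X_\tau)]\leq\bar\omega$ for all $\tau$.
By (C0) and Lemma~\ref{lem:paths}, the path $\Pi_{x_t}$ fails to exist with probability at most $6\bar\omega/k$.
At most $2\omega(X_t)$ paths contain a key that is duplicated in $X_t$.
By (C1), $\Pi_{x_t}$ is one of them with probability at most $2\bar\omega/k$.
By (C2), the same bound holds for $X_{t-1}$.
The sum is $10\bar\omega/k\leq1/2$.

\emph{Accounting for short runs.}
Let $F_t^+$ consist of the sets in $\cB_t\setminus\cB(A)$ that are missing from at least one of $\cB_{t+1},\ldots,\cB_{t+\ell}$.
Let $F_t^-$ consist of the sets in $\cB_{t-1}\setminus\cB(Z)$ that are missing from at least one of $\cB_{t-1-\ell},\ldots,\cB_{t-2}$.
The family $F_t^+$ is fixed by (C1).
Its members contain at most $\alpha|F_t^+|$ keys, and each key equals $y^+(x)$ for at most two terminals $x$.
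The same holds for $F_t^-$ and $y^-$ under (C2).
Hence, for both signs,
\begin{equation}\label{eq:short}
 \Pr\big[\,y^\pm(x_t)\text{ lies in a member of }F_t^\pm\,\big]
 \leq\frac{2\alpha}{k}\,\E|F_t^\pm|
 =\frac2\ell\,\E|F_t^\pm| .
\end{equation}

If step $t$ is good, the set $b$ of Lemma~\ref{lem:temporary} has a run that starts at time $t$ or ends at time $t-1$.
This run is shorter than $k$, because $b\notin\cB(A)\cup\cB(Z)$.
If its length is at most $\ell$, then $b\in F_t^+$ in the first case of the lemma and $b\in F_t^-$ in the second.
Let $D_t$ be the number of runs with $\ell<|J|<k$ that start at time $t$ or end at time $t-1$.
With~\eqref{eq:short}, we obtain
\begin{equation}\label{eq:step}
 \frac12\leq\E[D_t]+\frac2\ell\,\E\big[\,|F_t^+|+|F_t^-|\,\big].
\end{equation}

\emph{Summing over the steps.}
There are at least $n/2$ admissible steps $t$.
A run is counted at most twice in $\sum_tD_t$.
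Each member of $F_t^+$ belongs to a run that is shorter than $2k$ and has $t$ among its last $\ell$ times.
Each member of $F_t^-$ belongs to a run that is shorter than $2k$ and has $t-1$ among its first $\ell$ times.
So a run is counted at most $2\min\{|J|,\ell\}$ times in $\sum_t(|F_t^+|+|F_t^-|)$.
Summing~\eqref{eq:step} gives
\begin{equation}\label{eq:scale}
 \frac n4\leq6\;\E\Bigg[\sum_{\text{runs with }|J|<2k}\min\Big\{1,\frac{\alpha|J|}{k}\Big\}\Bigg].
\end{equation}

\emph{Summing over the scales.}
Consider one run, and let $k_0$ be the smallest power of $\alpha$ with $|J|<2k_0$.
On scale $k=\alpha^jk_0$, its term in~\eqref{eq:scale} is at most $\min\{1,2\alpha^{1-j}\}$.
These terms sum to at most $4$ over all $j\geq0$.
Thus $24\,\E[W]$ is at least $n/4$ times the number of scales.
The interval $[20\bar\omega,n/4]$ contains at least $\log_\alpha(n/(80\bar\omega))-1$ powers of $\alpha$, which proves the theorem.
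\end{proof}

\begin{corollary}[Optimal Trade-Off]
Let $\alpha\geq2$ and $\eps\in[0,1]$.
Suppose that a UR block layout stores every $Y\subseteq X$ in at most $(1+\eps)|Y|/\alpha+\O(1)$ blocks in expectation.
Then some update on at most $n$ keys takes expected
\[
 \Omega\big(1+\log_\alpha\min\{1/\eps,\,n\}\big)
\]
block-writes.
The $(\alpha,\eps)$-FBST attains this bound.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:lower} applies with $\bar\omega=\eps n+\O(\alpha)$, for which $n/\bar\omega=\Omega(\min\{1/\eps,n\}/\alpha)$.
By averaging, some fixed deletion takes at least $\frac1{96}\log_\alpha\min\{1/\eps,n\}-\O(1)$ writes in expectation.
Also, every insertion takes at least one write.
The larger of these two bounds is $\Omega(K)$.
The last statement follows from Theorems~\ref{thm:size} and~\ref{thm:updates}.
\end{proof}

\appendix

\section{Size and Stability of the Groups}
\label{sec:groups}

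\begin{proof}[Proof of Lemma~\ref{lem:groups}]
We write $\pi=\pi_h$ and $\pi'=\pi'_h$, and measure distances by rank.
Call a key \emph{eligible} if it has at least $s$ predecessors and $s$ successors.
Its \emph{neighborhood} then consists of the $2s+1$ keys within distance $s$.

\emph{Group sizes.}
Two eligible keys within distance $s$ cannot both be the minimum of their neighborhood.
Together with eligibility, this shows that every segment has at least $s$ keys, unless it is the only segment.

Consider a segment with $m$ keys.
The windows that contribute a leader are the first $j$ windows, for some $j\geq0$.
Window $j+1$ either does not exist, or fewer than $2s$ keys of the segment are greater than or equal to its minimum-priority key.
In both cases $m<(2j+4)s$.
If $j=0$, the segment is one group of fewer than $4s$ keys.
Otherwise, its first group has between $s$ and $2s$ keys, and a group between two secondary leaders has between $s$ and $3s$ keys.
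Its last group has at least $2s$ keys and starts at position $(2j-1)s$ or later, so it has fewer than $5s$ keys.

\emph{Outside the stretch.}
Suppose that $b\neq+\infty$.
The $s$ keys after $b$ are primary leaders of neither set, since $b$ has a smaller $\pi$-value.
Every later key has the same eligibility and the same neighborhood in $Q$ and $Q'$.
The symmetric argument applies to the keys before $a$, if there are any.
So the segments outside $[a,b)$ coincide, and hence so do their groups.

\emph{Length of the stretch.}
Let $R=|Q'\cap[a,b)|$.
Starting next to $x$, cut the keys on either side of $x$ into chunks of $3s$ consecutive keys.
The $\pi$-minimum of a complete chunk lies in its middle third with probability $1/3$, independently for different chunks.
In that case, its neighborhood lies inside the chunk, and it is a primary leader of both $Q$ and $Q'$.
Thus $\Pr[R>6sj+1]\leq2(2/3)^j$ for all $j\geq0$, which gives $\E[R]=\O(s)$ and $\E[R^2]=\O(s^2)$.
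The group sizes imply $G\leq2(1+R/s)$, so $\E[G^2]=\O(1)$.

\emph{Changes of primary leaders.}
A key that is eligible in $Q$ is eligible in $Q'$.
At most three keys, including $x$, are eligible in $Q'$ only.
Each of them is a primary leader with probability $1/(2s+1)$.
Among the keys that are eligible in both sets, at most $2s$ have two different neighborhoods, and the union of these two neighborhoods has $2s+2$ keys.
Such a key is the minimum of exactly one of them with probability $2\big(\frac1{2s+1}-\frac1{2s+2}\big)$.
The primary leaders therefore differ with probability at most
\[
 \frac3{2s+1}+\frac{4s}{(2s+1)(2s+2)}\leq\frac3s .
\]

\emph{Changes of secondary leaders.}
Fix a permutation $\pi$ for which the primary leaders agree.
The stretch is then a single segment, with $R-1$ keys in $Q$ and $R$ keys in $Q'$, and $\pi'$ is still uniform.
A window that exists only in $Q'$ ends at the last key of the segment, so it contributes no leader.

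Each of the at most $R/(2s)$ other windows has at least $s-1$ keys in common between $Q$ and $Q'$.
Its two $\pi'$-minima thus differ with probability at most $2/(s+1)$.
If they agree, this key can be a leader of just one of the two sets only if it is the $(2s-1)$-th largest key of the segment in $Q$.
That key is the minimum of the window with probability at most $1/s$.
So each window causes a change with probability at most $3/s$.
Averaging over $\pi$, we get
\[
 \Pr[\cE]\leq\frac3s+\frac{\E[R]}{2s}\cdot\frac3s=\O(1/s).
\]

By the Cauchy--Schwarz inequality, $\E[G]\leq\sqrt{\E[G^2]}=\O(1)$ and $\E[G\cdot\ind_{\cE}]\leq\sqrt{\E[G^2]\Pr[\cE]}=\O(1/\sqrt s)$.
None of the hidden constants depends on $s$.
\end{proof}

\end{document}
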